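# Provable Quantum Advantage for Phase Locking of Higher-Order Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

Oscillators attached to the simplices of a network can outnumber its vertices exponentially, which makes it costly to predict whether they lock. Quantum algorithms have been proposed for certifying the absence of phase locking in the simplicial Kuramoto model, but their advantage has been measured only against particular classical solvers. Here we prove that this certification task is BQP-complete on unweighted clique complexes of explicitly given graphs, even when each natural frequency is a product of node frequencies. On a fixed $n$-vertex complex with oracle access to the frequencies, it takes $\mathrm{poly}(n)$ quantum gates but $2^{\Omega(n)}$ classical queries. The nonlinear locking equations of our networks are exactly solvable. Both results therefore extend, with randomized reductions for the first, to gapped versions of two further tasks: deciding whether a locked state exists and estimating its order parameter. We also reduce the query costs of the known certification algorithm quadratically, and show that classical sampling solves the instance families previously proposed for quantum advantage.

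## I. Introduction

Many collective phenomena involve groups of units rather than pairs. The simplicial Kuramoto model (SKM) describes them by placing a phase oscillator on every $k$-simplex of a complex and coupling the oscillators through shared faces [1, 2]. A basic question is whether the coupling is strong enough to lock the phases. A graph with $n$ vertices can have exponentially many cliques, so even listing the oscillators may be infeasible.

Leditto, Southwell, Usman and Modi [3] gave quantum algorithms for two diagnostics of the SKM: the order parameter of a given configuration, and a certificate of no phase locking (NPL). They reported a polynomial advantage for the first over matrix–vector multiplication, and a super-polynomial advantage for the second over an iterative solver. They asked whether NPL certification admits a provable separation, like the one known for harmonic oscillators [4].

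The closest subsequent result is due to Leditto [5]. Building on Refs. [6, 7], it proves BQP-completeness for decision problems read from the *normalized* solution of a Hodge Laplacian system, on fixed-dimensional complexes described by sparse-access circuits. As that paper notes, the NPL certificate depends instead on a norm. Its hard right-hand sides also have constant support, whereas the certificate averages over all faces. For clique complexes, quantum hardness is known for gapped homology [8, 9] and harmonic persistence [10]. All of these are linear problems, and none determines whether the nonlinear dynamics has a locked state.

In this paper we answer the question of Ref. [3], proving both BQP-completeness and an unconditional exponential query separation. We then go beyond the certificate, which is only a sufficient condition: in our hard instances, whenever the certificate fails, the network has a stable locked state.

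The proof compiles a quantum circuit into a clique complex whose locking equations reduce to a square invertible linear system. The exact critical coupling is then the largest entry of its solution. A randomized encoding of the circuit keeps all entries small when the circuit rejects.

## II. Higher-order interactions in coupled phase oscillators

### A. The simplicial Kuramoto model

Let $G$ be a graph on $n$ vertices. The $j$-simplices of its clique complex are its $(j+1)$-vertex cliques, and $n_j$ denotes their number. With boundary matrices $B_j$, the phases $\theta\in\mathbb R^{n_k}$ evolve as

$$
\dot\theta=\omega-K\,B_k^{T}\sin(B_k\theta)-K_+\,B_{k+1}\sin(B_{k+1}^{T}\theta). \tag{1}
$$

Write $B=B_k$ and $\varphi=B\theta$. Since $B_kB_{k+1}=0$,

$$
\dot\varphi=B\omega-K\,BB^{T}\sin\varphi. \tag{2}
$$

A *locked state* is a vector $\theta$ for which the right side of Eq. (2) vanishes. It is *cohesive* if $\|B\theta\|_\infty<\pi/2$. Our hard instances have no $(k+1)$-simplices and have injective $B$, so their locked states are exactly the equilibria of Eq. (1).

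### B. Locking thresholds and synchronization

Define

$$
\omega_*=(B^{T})^{+}\omega,\qquad K^{s}=\frac{\|\omega_*\|_2}{\sqrt{n_{k-1}}},\qquad R(\theta)=\frac1{n_{k-1}}\sum_\tau\cos(B\theta)_\tau .
$$

Here $K^s$ is the NPL critical value and $R$ is the lower order parameter [2, 3]. The true *critical coupling* $K^{c}$ is the infimum of the $K>0$ at which a locked state exists.

**Lemma 1.** We have $K^s\le K^c$. All cohesive locked states at coupling $K$ have the same order parameter, and

$$
\frac12\Big(\frac{K^s}{K}\Big)^2\le 1-R\le\frac{\pi^2}{8}\Big(\frac{K^s}{K}\Big)^2 . \tag{3}
$$

The first statement is the certificate of Ref. [2]. Equation (3) is a nonasymptotic form of the synchrony-alignment approximation [11].

*Proof.* Let $P$ project orthogonally onto $\operatorname{im}B$. Locking means $P\sin\varphi=\omega_*/K$. Hence $\|\omega_*\|_2/K\le\|\sin\varphi\|_2\le\sqrt{n_{k-1}}$, which gives $K^s\le K^c$.

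Two cohesive locked states satisfy $\langle\varphi-\varphi',\sin\varphi-\sin\varphi'\rangle=0$, so $\varphi=\varphi'$. For such a state,
$$\tfrac2\pi\|\varphi\|_2^2\le\langle\varphi,\sin\varphi\rangle=\langle\varphi,\omega_*\rangle/K\le\|\varphi\|_2\|\omega_*\|_2/K.$$
Now apply $\frac12\sin^2x\le1-\cos x\le\frac12x^2$. ∎

## III. The problem definitions and main results

### A. The input and access models

The *oracle model* of Ref. [3] supplies simplex membership oracles and a unitary

$$
U_\Omega|0\rangle=\frac1{\mathcal W}\sum_\sigma\omega_\sigma|\sigma\rangle|0\rangle^{\otimes b}+|\!\perp\rangle ,
$$

together with controlled versions and inverses. The ancillas of $|\!\perp\rangle$ are orthogonal to $|0\rangle^{\otimes b}$. The known normalization $\mathcal W$ is written $\beta\,\mathcal N(\omega)$ in Ref. [3]. We are also given $n_{k-1}$ and a lower bound $\zeta$ on the nonzero singular values of $B$. Put $\kappa=\sqrt n/\zeta$.

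For completeness results the input should be classical, since otherwise a hard computation could be hidden inside $U_\Omega$.

**Definition 1.** An *explicit instance* consists of:

- an unweighted $(k+1)$-partite graph with parts $V_0,\dots,V_k$;
- a classical circuit computing $\omega_\sigma\in[-1,1]$ from $\sigma$;
- the numbers $n_{k-1}$ and $\zeta$, and a lower bound $\varrho$ on the *density* $n_k/\prod_i|V_i|$.

The quantities $1/\zeta$, $1/\varrho$ and $1/\Delta$, with $\Delta$ specified below, are bounded by the input length.

The complete multipartite graphs studied in Ref. [3] have density one. On any explicit instance, a classical algorithm can efficiently sample simplices and read entries of $B$ and $\omega$. Throughout, BQP denotes the class of promise problems.

### B. Main results

The first task is the one posed in Ref. [3]. The other two concern the nonlinear system itself.

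**Task 1 (NPL certification).** Given $K,\Delta>0$ with $|K-K^s|\ge\Delta$, decide whether $K<K^s$.

**Task 2 (Locking decision).** Given $K>0$ such that $K^s\ge2K$ or $K^c\le K/2$, decide which holds. In the first case there is no locked state at coupling $K$. Here we set $\Delta=K/2$.

**Task 3 (Locked order parameter).** Given $K,\varepsilon>0$ such that a cohesive locked state exists, and either $1-R\ge4\varepsilon$ or $1-R\le\varepsilon$, decide which holds. Here we set $\Delta=K\sqrt\varepsilon/6$.

By Lemma 1, Task 2 is a special case of Task 1, and Task 3 reduces to Task 1 with threshold $1.6K\sqrt\varepsilon$.

**Theorem 1 (Query complexity).** Let $r=\mathcal W/(\zeta\Delta\sqrt{n_{k-1}})$. Tasks 1–3 can be solved with failure probability $\delta$ using

- $O(r\log\delta^{-1})$ calls to $U_\Omega$,
- $\widetilde O(r\kappa\log\delta^{-1})$ membership queries, and
- $\widetilde O((n+b)r\kappa\log\delta^{-1})$ other gates.

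Conversely, fix any complex with $B\neq0$, let $\zeta$ be its smallest nonzero singular value, and let $\Delta\le K\le r\Delta/4$. Then Task 1 requires $\Omega(r)$ calls to $U_\Omega$ if the only normalization supplied is $\mathcal W$.

In this notation, Theorem 2 of Ref. [3] uses $\widetilde O(r^2)$ calls to $U_\Omega$ and $\widetilde O(r^2\kappa^2)$ membership queries. The improvement uses standard tools and is proved in Appendix A. Our principal results are the next two theorems, proved in Appendix C.

**Theorem 2 (BQP-completeness).** On explicit instances, Tasks 1–3 are in BQP. Moreover:

1. Task 1 is BQP-hard under deterministic polynomial-time many-one reductions. This holds even with density at least $n^{-3}$, with $K\ge1$ and $\Delta=K/2$, and with
$$\omega_\sigma=\prod_{v\in\sigma}\omega^0_v,\qquad\omega_v^0\in\{0,\pm1\}.$$
2. Tasks 2 and 3 are BQP-hard under randomized polynomial-time many-one reductions with exponentially small failure probability. In the locking instances produced, a cohesive locked state exists and is locally exponentially stable.

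The frequencies in part 1 are node-aggregated in the sense of Ref. [3]. The computation is carried entirely by the graph.

**Theorem 3 (Exponential separation).** For every large even $q$ there is an explicit graph with $n=\Theta(q)$ vertices and $n_k=\widetilde\Theta(4^q)$ oscillators with the following property. Given oracle access to the entries $\omega_\sigma\in[-1,1]$, each of Tasks 1–3, with suitable fixed parameters,

- is solved by a quantum algorithm with $\mathrm{poly}(n)$ queries and gates, and
- requires $\Omega(2^{q/2}/q)=2^{\Omega(n)}$ queries for every bounded-error randomized algorithm.

For Tasks 1 and 2 one can take $K=26$ and $\Delta=13$.

An $n$-vertex complex has at most $2^n$ simplices, so the classical bound is optimal up to the constant in the exponent.

## IV. Quantum advantage regimes

We first explain why new instances are needed.

**Proposition 1 (Classical algorithms for the earlier regimes).**

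1. Suppose $n_{k\pm1}$ are known and are constant fractions of the numbers of vertex subsets of the corresponding sizes. The order parameter of a given configuration, including both its lower and upper parts, can be estimated to error $\varepsilon$ with $O(n\varepsilon^{-2}\log\delta^{-1})$ expected phase queries and membership tests.
2. On a balanced complete $(k+1)$-partite graph with $|\omega_\sigma|\le1$, Task 1 can be solved classically with $O(4^k\Delta^{-4}\log\delta^{-1})$ frequency queries and polynomial work per query. For constant $\Delta$, $O(\log\delta^{-1})$ queries suffice for every $k$.

These are the regimes of Corollaries 1 and 2 of Ref. [3], with the entry access that their classical baselines also use. In particular, the regime $k=\Theta(\log n)$ is classically polynomial, even for inverse-polynomial $\Delta$.

Our hard regime comes from the following construction. Let $X=\{0,1\}^q$ and $\|f\|_{\rm rms}=2^{-q/2}\|f\|_2$. A *sign gate* multiplies amplitudes by $-1$ on a subcube of $X$ that fixes at most three bits.

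**Theorem 4 (Oscillator networks from circuits).** Let $U=U_T\cdots U_1$ be a circuit on $q\ge3$ qubits made of sign gates and an even number of Hadamard gates. Let $p\ge0$ be an integer, and put $S=q+T+p$. In time $\mathrm{poly}(S)$ one can construct a $(k+1)$-partite graph, and compute $n_{k-1}$, such that $k=q+2$, $n=O(S)$, the density is at least $n^{-3}$, and $B$ is injective with smallest singular value $\Omega(2^{-p}/S)$.

For any $f,g:X\to[-1,1]$ there is a frequency vector $\omega$ with the properties below. Each entry of $\omega$ is zero or is, up to sign, one value of $f$ or $g$, according to an efficiently computable rule. Write

$$
D=Uf-g,\qquad F=\max_{0\le t\le T}\|U_t\cdots U_1f\|_\infty .
$$

Then, for absolute constants $c,C>0$,

$$
\frac{c\,2^p\|D\|_{\rm rms}}{S}\le K^s\le C\sqrt S\,\big(1+2^p\|D\|_{\rm rms}\big), \tag{4}
$$

$$
K^c\le6F+3\cdot2^p\|D\|_\infty . \tag{5}
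$$

For every $K>K^c$ there is a cohesive, locally exponentially stable locked state. If $f=g=1$, then $\omega$ is a product of node frequencies in $\{0,\pm1\}$.

The proof is in Appendix B. The network propagates $f$ through the circuit, subtracts $g$, and amplifies the mismatch by $2^p$. A large mismatch rules out locking by Eq. (4). A small mismatch permits locking by Eq. (5), provided that the intermediate amplitudes are flat.

Flatness is a real obstacle, because a quantum state can have entries $2^{q/2}$ times its root-mean-square value. We remove it with a random encoding for Theorem 2. For Theorem 3 it holds automatically for Gaussian Forrelation inputs [12].

## V. Discussion

NPL certification in the well-conditioned regime has the full power of quantum computation. A polynomial-time classical algorithm for any of our three tasks on explicit instances would imply $\mathrm{BQP}=\mathrm{BPP}$. With oracle access to the frequencies, the advantage is exponential and unconditional.

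These are worst-case results, and we make no claim about empirical networks. The dimension $k$ grows with $n$, as it must, because a clique complex of fixed dimension has polynomial size. Our locking statements concern existence and local stability, not basins of attraction. The quantum algorithm relies on the stated promises and does not compute $K^c$ in general. It remains open whether the reductions for Tasks 2 and 3 can be derandomized.

## Appendix A: The quantum algorithm details

We use three published tools.

- A unitary encoding of $B/\sqrt n$ costs $O(1)$ membership queries and $O(n)$ gates [13].
- Suppose an encoded matrix $A$ has nonzero singular values in $[1/\kappa,1]$, with $\kappa\ge2$. Then $A^+/(2\kappa)$ can be encoded to error $\eta\le1/\kappa$ with $O(\kappa\log\eta^{-1})$ uses of that encoding [14, Theorem 41].
- With $O(N)$ uses of a state preparation, amplitude estimation finds the norm of a marked component to error $\pi/N$, with probability at least $8/\pi^2$ [15].

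*Proof of Theorem 1.* It suffices to treat Task 1. We have $K^s\le\mathcal W/(\zeta\sqrt{n_{k-1}})=r\Delta$. If $r<1$, the promise therefore forces the answer "no". Assume $r\ge1$, and halve $\zeta$ if necessary so that $\kappa\ge2$.

Taking $A=B^T/\sqrt n$, encode $(\zeta/2)(B^T)^+$ to error $\min\{1/(8r),1/\kappa\}$ and apply it after $U_\Omega$. The component with all ancillas zero has norm within $1/(8r)$ of

$$
\frac{\zeta\|\omega_*\|_2}{2\mathcal W}=\frac{K^s}{2r\Delta}.
$$

This number differs from $K/(2r\Delta)$ by at least $1/(2r)$. Estimate the norm to error $1/(8r)$, compare it with $K/(2r\Delta)$, and take the majority of $O(\log\delta^{-1})$ runs. This gives the stated costs. Replacing $B$ by $B_{k+1}^T$ and $n_{k-1}$ by $n_{k+1}$ handles the upper certificate of Ref. [3] in the same way.

For the lower bound, let $v$ be a unit right singular vector of $B$ with singular value $\zeta$. The frequencies $\omega_\pm=(K\pm\Delta)\zeta\sqrt{n_{k-1}}\,v$ have $K^s=K\pm\Delta$. To prepare them, prepare $v$ and rotate an ancilla so that its success amplitude is $(K\pm\Delta)/(r\Delta)\le1/2$. The two unitaries differ by $O(1/r)$ in operator norm. Each call increases the distance between the two runs of an algorithm by at most this amount, so $\Omega(r)$ calls are needed [16]. ∎

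*Membership in BQP.* On an explicit instance, prepare a uniform superposition over $V_0\times\dots\times V_k$ and test whether the chosen vertices form a clique. If they do, rotate an ancilla to success amplitude $\omega_\sigma$. This implements $U_\Omega$, to any inverse-polynomial accuracy, with $\mathcal W^2=\prod_i|V_i|$. Each face lies in at most $n$ top simplices, so $n_{k-1}\ge n_k/n\ge\varrho\mathcal W^2/n$. Hence $r\le\sqrt{n/\varrho}/(\zeta\Delta)$, and Theorem 1 gives polynomial cost.

## Appendix B: Construction of the oscillator networks

### 1. Signed lifts and exact locking

The first step is a version of the reflection-group construction of Davis [17]. Symmetries among vertex copies are also used to control spectral gaps in Ref. [9].

Let $Y$ be a graph whose vertices carry subsets $J(v)$ of a finite label set $J$. For a clique $\rho$, put $J(\rho)=\bigcup_{v\in\rho}J(v)$. Call $\rho$ *full* if $J(\rho)=J$.

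The *lift* $G$ has vertices $(v,s)$ with $s\in\{\pm1\}^{J(v)}$. Two such vertices are adjacent when their projections are adjacent in $Y$ and their signs agree on all common labels. The cliques of $G$ are thus the pairs $(\rho,s)$, where $\rho$ is a clique of $Y$ and $s\in\{\pm1\}^{J(\rho)}$. They inherit their orientations from $Y$.

Suppose that the largest cliques of $Y$ have $k+1$ vertices and are all full. Let $M$ be the submatrix of the boundary matrix of $Y$ whose columns are these cliques and whose rows are the full $k$-vertex cliques. Put $\chi(s)=\prod_{j\in J}s_j$.

**Lemma 2.** Suppose $M$ is square and invertible. Let $\omega(\rho,s)=\chi(s)w(\rho)$ and $y=(M^T)^{-1}w$. Then $B$ is injective, its smallest singular value is at least that of $M$, and

$$
(K^s)^2=\frac{2^{|J|}\|y\|_2^2}{n_{k-1}},\qquad K^c=\|y\|_\infty .
$$

For $K>K^c$ there is a cohesive, locally exponentially stable locked state.

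This extends to these complexes the exact locking criterion for acyclic graphs [18].

*Proof.* The rows of $B$ indexed by lifts of full faces form $2^{|J|}$ disjoint copies of $M$, one for each $s$. The other rows can only increase $\|B\theta\|_2$. This proves the singular value bound.

For a vector $a$ on the columns of $M$, write $\hat a(\rho,s)=\chi(s)a(\rho)$. Use the same notation for vectors on the rows of $M$, extended by zero on non-full faces. A row of $B$ indexed by a non-full face sums over both values of a missing sign, so it annihilates $\hat a$. Therefore

$$
B\hat a=\widehat{Ma},\qquad B^T\hat z=\widehat{M^Tz}.
$$

It follows that $B^T\hat y=\omega$ and $\hat y=B\,\widehat{M^{-1}y}\in\operatorname{im}B$. Hence $\omega_*=\hat y$, which gives the formula for $K^s$.

Let $K>\|y\|_\infty$. Set $a=M^{-1}\arcsin(y/K)$, with the arcsine taken entrywise, and $\theta=\hat a$. Because sine is odd, $K\sin(B\theta)=\hat y$. Thus $\theta$ is a cohesive equilibrium. Its Jacobian $-KB^T\operatorname{diag}(\cos B\theta)B$ is negative definite.

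Conversely, any locked state, symmetric or not, gives a vector $z=K\sin(B\theta)$ with $B^Tz=\omega$ and $\|z\|_\infty\le K$. Multiply the equation at $(\rho,s)$ by $\chi(s)$ and average over $s$. The non-full faces drop out, leaving
$$M^T\bar z=w,\qquad \bar z(\tau)=2^{-|J|}\sum_s\chi(s)z(\tau,s).$$
So $\bar z=y$, and $\|y\|_\infty\le K$. ∎

### 2. From linear rules to clique complexes

Triangulated surfaces were used to encode linear equations in Refs. [5, 7]. Here we need a succinct clique complex for which $M$ is square.

A *register system* consists of registers and rules. Each register $e$ holds a function $u_e:X\to\mathbb R$. A register may be declared *$i$-blind* for one index $i$, which requires $u_e(x)$ to be independent of $x_i$. A rule $h$ reads

$$
\sum_j\epsilon_j\,u_{e_j}(x)=f_h(x)\qquad(x\in A_h). \tag{6}
$$

It involves one to three distinct registers, signs $\epsilon_j=\pm1$, and a subcube $A_h$ fixing at most three bits. Each register occurs in at most 16 rules. The system is *$\Lambda$-regular* if every right-hand side has exactly one solution, and this solution satisfies $\|u\|_2\le\Lambda\|f\|_2$.

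We build $Y$ with label set $J=\{1,\dots,q\}\cup\{\lambda,\mu,\nu\}$. Its *control vertices* are as follows.

- Each register $e$ contributes an edge $a_eb_e$. If $e$ is blind, add a vertex $m_e$ adjacent to $a_e$ and $b_e$.
- Each rule contributes a hub $h$, adjacent to all vertices of a path $v_0,\dots,v_l$. The endpoints $v_0,v_l$ are new vertices. The path traverses the edges of the rule's registers in order, from $a_{e_j}$ to $b_{e_j}$ if $\epsilon_j=1$, and in reverse otherwise. Consecutive register edges are joined through one or two new *connectors*.

Give color 0 to the hubs and the $m_e$, color 1 to the $b_e$, and color 2 to the $a_e$. Choose the number of connectors, and the colors of connectors and endpoints, so that colors 1 and 2 alternate along each path. This is a proper 3-coloring.

Next add *data vertices* $d_{i,0},d_{i,1}$ for $1\le i\le q$. Data vertices with different indices $i$ are adjacent. Every data vertex is adjacent to every control vertex, except that $d_{i,b}$ is not adjacent to a hub $h$ when $A_h$ fixes $x_i=1-b$. The labels are:

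| Vertex | $a_e$ | $b_e$ | hub | connector | endpoint | $m_e$ ($e$ is $i$-blind) | $d_{i,b}$ |
|---|---|---|---|---|---|---|---|
| Labels | $\mu,\nu$ | $\lambda,\nu$ | $\lambda,\mu$ | $\nu$ | none | $i$ | $i$ |

Both $Y$ and its lift are $(q+3)$-partite. We order the vertices by color and then by data index, and set $k=q+2$.

**Lemma 3.** For a $\Lambda$-regular system with $N$ registers and rules in total, $Y$ satisfies the hypotheses of Lemma 2, and $\|M^{-1}\|=O(1+\Lambda)$. The lift has $O(q+N)$ vertices, and

$$
2^{2q+3}\le n_{k-1}\le O(qN)\,2^{2q+3}. \tag{7}
$$

Suppose $w$ equals $f_h(x)$ on the clique formed by $(h,v_0,v_1)$ and the data vertices of $x\in A_h$, and vanishes elsewhere. Then

$$
\|u\|_2\le\|y\|_2\le O(\|u\|_2),\qquad\|y\|_\infty\le3\|u\|_\infty, \tag{8}
$$

where $u$ solves Eq. (6).

*Proof.* Identify $x\in X$ with the clique $\{d_{i,x_i}\}_i$, and write $x_{-i}$ for this clique with its $i$-th vertex removed.

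*The cliques.* Each rule's path is induced, and every control triangle has one vertex of color 0. The $(q+3)$-vertex cliques are therefore

$$
(h,v_j,v_{j+1},x)\quad(x\in A_h),\qquad(m_e,a_e,b_e,x)\quad(x\in X).
$$

All are full, because every path edge has a vertex labelled $\nu$.

A $(q+2)$-vertex clique is either a control edge with $q$ data vertices or a control triangle with $q-1$ data vertices. By the table, the full ones are exactly

- $(a_e,b_e,x)$ for $x\in X$;
- the *spokes* $(h,v_j,x)$ for $0<j<l$ and $x\in A_h$;
- $(m_e,a_e,b_e,x_{-i})$ for $i$-blind $e$.

There are $O(N)$ control edges and triangles, and each clique has at most $2^{q+3}$ lifts. This gives the upper bound in Eq. (7). A single register gives the lower bound. The same enumeration computes $n_{k-1}$ exactly in polynomial time.

*The equations.* Orient the cliques as written above. Reorientation only changes signs of rows and columns of $M$. Consider $M^Ty=w$ for arbitrary $w$, and put $u_e(x)=y(a_e,b_e,x)$.

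Fix a rule $h$ and $x\in A_h$. Let $t_j$ be the value of $y$ on the $j$-th spoke, with $t_0=t_l=0$. Let $\gamma_j=\epsilon\,u_e(x)$ if $v_jv_{j+1}$ is the edge of a register $e$ entering the rule with sign $\epsilon$, and let $\gamma_j=0$ otherwise. With $w_j=w(h,v_j,v_{j+1},x)$, the equations on these cliques are

$$
\gamma_j-t_{j+1}+t_j=w_j\qquad(0\le j<l).
$$

They are equivalent to

$$
\sum_j\gamma_j=\sum_jw_j,\qquad t_j=\sum_{j'\ge j}(w_{j'}-\gamma_{j'})\quad(0<j<l). \tag{9}
$$

For an $i$-blind register, the remaining equations are

$$
u_e(x)\pm y(m_e,a_e,b_e,x_{-i})=w_e(x), \tag{10}
$$

where $w_e(x)=w(m_e,a_e,b_e,x)$ and the sign depends only on $i$. They say that $u_e-w_e$ is independent of $x_i$, and they determine the value of $y$ on that face.

Set $w_e=0$ for the other registers and $u_e'=u_e-w_e$. By Eqs. (9) and (10), $M^Ty=w$ holds precisely when $u'$ solves the register system with right-hand side

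$$
f_h=\sum_jw_j-\sum_j\epsilon_jw_{e_j},
$$

and the other entries of $y$ take the values just determined.

Regularity gives exactly one solution for every $w$. Thus $M^T$ is bijective, and in particular square. Path lengths and register occurrences are bounded, so $\|f\|_2=O(\|w\|_2)$ and $\|y\|_2=O(\|u'\|_2+\|w\|_2)$. This proves the bound on $M^{-1}$.

For the special $w$ in the statement, $u'=u$. By Eqs. (9) and (10), every entry of $y$ is a signed sum of at most three register values, and each register value is used a bounded number of times. This gives Eq. (8). ∎

### 3. Proof of Theorem 4

Each step below takes the current register $v$ to a new register $v'$, possibly using new auxiliary registers. Rules hold on all of $X$ unless a subcube is specified.

| Step | Rules |
|---|---|
| Load $f$ | $v'=f$ |
| Sign gate | $v'\mp v=0$ on each subcube obtained by fixing the gate's bits, with the appropriate sign |
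| $\sqrt2$ times a Hadamard on bit $i$ | With $z_0,z_1$ both $i$-blind: $z_b-v=0$ and $v'-z_0-(-1)^bz_1=0$ on $\{x_i=b\}$, for $b=0,1$ |
| Halve | $z-v'=0$ and $v'+z-v=0$ |
| Subtract $g$ | $v-v'=g$ |
| Double | $z-v=0$ and $v'-v-z=0$ |

Load $f$, then apply the gates of $U$, halving after every second Hadamard. Finally subtract $g$ and double $p$ times. The resulting system has size $O(S)$.

*Regularity.* For arbitrary right-hand sides, each step determines its new registers uniquely. The new current register is the intended linear image of $v$, plus a vector whose norm is at most a constant times that of the step's right-hand sides. The auxiliary registers have norm at most a constant times the sum of $\|v\|_2$ and that norm. Every product of consecutive step matrices is an orthogonal matrix times a scalar of size at most $2^{p+1}$. Summing over the steps and applying Cauchy–Schwarz gives $\Lambda=O(2^pS)$.

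Lemmas 2 and 3 now give the graph, the frequencies, the singular value bound and the stability statement. Each data part has four vertices, so $\prod_i|V_i|\le n^34^q$. The loading rule alone gives $n_k\ge2^{2q+3}$. Hence the density is at least $n^{-3}$.

*Thresholds.* Before the subtraction, each current register equals $U_t\cdots U_1f$ times $1$, $\sqrt2$ or $2$. After it, each equals $2^jD$ for some $j\le p$, and the last equals $2^pD$. Auxiliary registers copy entries of current registers, each entry at most twice. Therefore

$$
\|u\|_\infty\le\max\{2F,\,2^p\|D\|_\infty\},
$$

$$
4^p\|D\|_{\rm rms}^2\le2^{-q}\|u\|_2^2\le O(S)\big(1+4^p\|D\|_{\rm rms}^2\big).
$$

Combining these with Lemma 2, Eqs. (7) and (8), and $q\le S$ proves Eqs. (4) and (5).

*Product frequencies.* Let $f=g=1$. Assign the following node frequencies:

- $s_\lambda s_\mu$ to the lifts of the loading and subtracting hubs;
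- $1$ to every initial endpoint $v_0$;
- $s_\nu$ to the lifts of each $a_e$;
- $s_i$ to the lifts of each $d_{i,b}$;
- $0$ to all other vertices.

Both source rules begin with a positive sign, so in each of them $v_1$ is an $a$-vertex. Their first triangles $(h,v_0,v_1)$ have colors $(0,1,2)$, so the orientation used above is the canonical one. The product of node frequencies is $\chi(s)$ on the simplices containing these triangles and zero on all others, as required. ∎

## Appendix C: Proofs of the advantage results

### 1. Flattening a quantum computation

For $\xi:\{0,1\}^m\to\{\pm1\}$ and $\psi\in\mathbb R^{2^m}$, define a vector on $q=2m$ bits by

$$
(\Phi_\xi\psi)(x,z)=\sum_{a\in\{0,1\}^m}(-1)^{a\cdot z}\,\xi(x\oplus a)\,\psi(a). \tag{11}
$$

This is a short-time Fourier transform with window $\xi$. Random windows are familiar from sparse recovery [19].

**Lemma 4.** Let $W$ be an $m$-qubit circuit of sign gates and an even number of Hadamard gates. One can efficiently construct a circuit $U$ of the same kind on $q=2m$ qubits, with $T=O(|W|)$ gates, such that for every $\xi$ and $\psi$,

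$$
U\Phi_\xi\psi=\Phi_\xi W\psi,\qquad\|\Phi_\xi\psi\|_{\rm rms}=\|\psi\|_2 .
$$

Let $L=q+T$, $f=\Phi_\xi|0\rangle$ and $D=Uf-f$. If the values of $\xi$ are $2L$-wise independent uniform signs, then with probability at least $1-2^{-q}$,

$$
\max_t\|U_t\cdots U_1f\|_\infty\le16\sqrt L,\qquad\|D\|_\infty\le2\sqrt L\,\|D\|_{\rm rms}. \tag{12}
$$

*Proof.* Pair the $j$-th bit of the argument of $\xi$ with the $j$-th qubit of $\psi$. Let $E$ act on such a pair by a CNOT controlled by the second qubit, followed by a Hadamard on the second qubit. Then

$$
\Phi_\xi\psi=2^{m/2}E^{\otimes m}(\xi\otimes\psi).
$$

Since $\|\xi\|_2=2^{m/2}$, the norm identity follows.

Replace each gate $W_j$, acting on a set $I$ of at most three qubits, by $E_IW_jE_I^{-1}$, where $E_I$ applies $E$ to the pairs in $I$. A CNOT is a sign gate conjugated by a Hadamard. Each replacement therefore has constant size, acts on at most six bits, and adds an even number of Hadamards. This defines $U$ and proves the first identity.

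For fixed $\psi,x,z$, Eq. (11) is a sum of random signs whose coefficient vector has norm $\|\psi\|_2$. Its $2L$-th moment is the same as for independent signs. By comparison with Gaussian moments, it is at most $(2L-1)!!\,\|\psi\|_2^{2L}\le L^L\|\psi\|_2^{2L}$. Markov's inequality gives

$$
\Pr\big[\,|(\Phi_\xi\psi)(x,z)|>2\sqrt L\,\|\psi\|_2\big]\le4^{-L}.
$$

Apply this at all $2^q$ points, to every intermediate state of $W$ on input $|0\rangle$ and to $W|0\rangle-|0\rangle$. The total failure probability is at most $(T+2)2^q4^{-L}\le2^{-q}$.

Each intermediate vector of $U$ is obtained from one of these encoded states by an orthogonal map on at most six bits. Such a map increases the maximum norm by a factor of at most 8. This proves Eq. (12). ∎

### 2. Proof of Theorem 2

Membership was shown in Appendix A. For hardness, fix a promise problem in BQP and an input of length $\ell$.

By universality of Hadamard and Toffoli gates [20] and error reduction, there is a polynomial-size circuit $V$ on $|0^m\rangle$, with $m\ge\ell$, that decides the input with error at most $2^{-\ell}$. Toffoli and NOT gates are sign gates conjugated by Hadamards. Thus $W=V^{-1}Z_{\rm out}V$ is a circuit of the kind required by Lemma 4, and

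$$
\|W|0\rangle-|0\rangle\|_2=2\sqrt{\Pr[V\text{ accepts}]}.
$$

Construct $U$ by Lemma 4, and set

$$
f(x,z)=g(x,z)=\xi(x)=(\Phi_\xi|0\rangle)(x,z).
$$

Apply Theorem 4 with $L^2\le2^p<2L^2$, so that $S=\Theta(L)$. Put $K=\lceil L^{3/4}\rceil$. All instance parameters are polynomially bounded, and the input can be padded to meet Definition 1. We may assume $\ell$ is large, since short inputs can be decided directly.

*Task 1.* For every $\xi$, an accepted input has $1\le\|D\|_{\rm rms}\le2$. A rejected input has $2^p\|D\|_{\rm rms}\le4L^22^{-\ell/2}\le1$. Equation (4) gives

$$
\text{accepted: }K^s=\Omega(L)\ge2K,\qquad\text{rejected: }K^s=O(\sqrt L)\le K/2. \tag{13}
$$

Taking $\xi=1$ makes the reduction deterministic and the frequencies a product. This proves part 1.

*Task 2.* Choose a uniformly random polynomial of degree less than $2L$ over $\mathbb F_{2^m}$, and let $\xi(x)$ be the sign given by the first bit of its value at $x$. These signs are $2L$-wise independent and have a polynomial-size classical circuit.

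Except with probability $2^{-q}$, Eq. (12) holds. For a rejected input, Eq. (5) then gives

$$
K^c\le96\sqrt L+6\sqrt L\le K/2.
$$

So a stable cohesive locked state exists at coupling $K$. For an accepted input, Eq. (13) gives $K^s\ge2K$, so no locked state exists.

*Task 3.* On the same event, both cases satisfy $K^c=O(L^{5/2})$. At coupling $K'=L^3$, both therefore have a stable cohesive locked state. Set $\varepsilon=K^2/(2K'^2)$. By Eqs. (3) and (13), accepted inputs have $1-R\ge4\varepsilon$, while rejected inputs have $1-R\le\pi^2\varepsilon/16<\varepsilon$. ∎

### 3. Proof of Theorem 3

We use the Real Forrelation bound of Aaronson and Ambainis [12, Theorem 2 of the arXiv version, with $2^{q+1}$ variables and covariances at most $2^{-q/2}$]. Let $\tilde f:X\to\mathbb R$ have independent standard Gaussian entries. Let $\tilde g$ be either an independent copy of $\tilde f$ or its Hadamard transform $H^{\otimes q}\tilde f$. Distinguishing these cases with constant advantage requires $\Omega(2^{q/2}/q)$ classical queries.

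Take $U=H^{\otimes q}$, applied one qubit at a time. Every entry of $\tilde g$ and of each $U_t\cdots U_1\tilde f$ is a standard Gaussian. The probability that any of them exceeds $2\sqrt q$ in magnitude is at most $2(q+2)2^qe^{-2q}=o(1)$. In the independent case, $\|U\tilde f-\tilde g\|_{\rm rms}\ge1.2$ with probability $1-o(1)$. Assume these events hold.

Obtain $f,g$ by dividing $\tilde f,\tilde g$ by $2\sqrt q$, clipping to $[-1,1]$, and rounding to multiples of $2^{-q}$. Clipping has no effect on the assumed event. Each rounding error vector has Euclidean norm at most $2^{-q/2}$. For large $q$ we therefore have $F\le2$ and $\|D\|_\infty\le3$, and

$$
\text{independent: }\|D\|_{\rm rms}\ge\frac1{2\sqrt q},\qquad\text{correlated: }\|D\|_\infty\le2^{1-q/2}.
$$

Apply Theorem 4 with $2^p=\Theta(q^{3/2})$ and a sufficiently large implied constant. Then $S=\Theta(q)$ and $n=\Theta(q)$, and the enumeration in Lemma 3 gives $n_k=\widetilde\Theta(4^q)$. The graph does not depend on $f$ or $g$.

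In the independent case, Eq. (4) gives $K^s\ge52$. In the correlated case, Eq. (5) gives $K^c\le12+o(1)\le13$. These are the two cases of Tasks 1 and 2 at $K=26$. For Task 3, both cases have $K^c=O(q^{3/2})$. Take the coupling $K'=q^2$ and $\varepsilon=26^2/(2K'^2)$, and apply Eq. (3) as above.

Each query to $\omega$ can be answered with at most one query to $\tilde f$ or $\tilde g$. The promises fail with probability $o(1)$, so a classical algorithm for any of the three tasks solves Real Forrelation with constant advantage. This proves the lower bound.

The preparation in Appendix A uses $O(1)$ queries to $\omega$ per call, and here $r$ and $\kappa$ are polynomial in $n$. Theorem 1 gives the quantum upper bound. ∎

### 4. Proof of Proposition 1

*Part 1.* The order parameter is a weighted average of cosines indexed by $(k-1)$- and $(k+1)$-simplices. Constant density allows a uniform simplex of either dimension to be sampled with $O(1)$ expected membership tests. The corresponding cosine involves at most $n$ phases, which can be located with at most $n$ further tests. Hoeffding's inequality gives the claim.

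*Part 2.* Let each part have $m$ vertices, and orient simplices in the order of the parts. Then $\omega$ is a function on $[m]^{k+1}$. Let $E_i$ average over coordinate $i$. These operators are commuting orthogonal projectors, and

$$
B^TB=m\sum_iE_i,\qquad n_{k-1}=(k+1)m^k .
$$

Consequently, for uniform $x$,

$$
(K^s)^2=\frac1{k+1}\,\mathbb E_x\Big[\omega(x)\Big(\big(\textstyle\sum_iE_i\big)^+\omega\Big)(x)\Big]\le\frac1{k+1}. \tag{14}
$$

Let $\eta_s=\sum_{j=1}^s1/j=\int_0^1\frac{1-t^s}{1-t}\,dt$, with $\eta_0=0$. For $j\ge1$,

$$
\sum_s\binom js(-1)^{s-1}\eta_s=\int_0^1(1-t)^{j-1}dt=\frac1j .
$$

For $j=0$ the sum is zero. Evaluating on the joint eigenspaces of the $E_i$ gives

$$
\Big(\sum_iE_i\Big)^+=\sum_{I\subseteq\{0,\dots,k\}}(-1)^{|I|-1}\eta_{|I|}\prod_{i\in I}E_i .
$$

Choose $I$ and $x$ uniformly, and obtain $x'$ from $x$ by resampling the coordinates in $I$. The random variable

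$$
\frac{2^{k+1}}{k+1}(-1)^{|I|-1}\eta_{|I|}\,\omega(x)\omega(x')
$$

has mean $(K^s)^2$ and magnitude at most $2^{k+1}$. The promise implies $|(K^s)^2-K^2|\ge\Delta^2$, so Hoeffding's inequality gives the stated query bound.

Finally, if $k+1\ge\Delta^{-2}$, Eq. (14) gives $K^s\le\Delta<K+\Delta$, and the answer is "no". For constant $\Delta$, sampling is thus needed only for bounded $k$. ∎
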